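\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\dP}{\delta_{\mathrm{PTF}}}

\title{The Degree of Polynomial Threshold Tests\\ for Dense Subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhawan, Mao, and Wein determined when a polynomial of degree $n^{o(1)}$ can separate, in terms of mean and variance, an $r$-uniform random hypergraph of density $n^{-\beta}$ from one with a planted part of size $n^\gamma$ and density $n^{-\alpha}$. We study the larger class of tests that compare an arbitrary polynomial with a threshold. Throughout their hard regime, we show that such tests need degree $n^{\Omega(1)}$.

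We then look for the optimal degree. Let $\delta^*=(\alpha-\beta\gamma)/((r-1)(1-\gamma)+\alpha-\beta)$. For $\beta\gamma<\alpha<(r-1)\gamma$, degree $n^{\delta^*+\epsilon}$ suffices. We prove that degree $n^{\delta^*-\epsilon}$ does not suffice if $\gamma<1/2$, the ratio $(1-\gamma)/(\beta-\alpha)$ is rational, and $\delta^*$ is below an explicit bound. For every $\gamma<1/2$ and irrational $\beta$, the optimal exponent is $(1+o(1))\delta^*$ as $\alpha\downarrow\beta\gamma$. The lower bounds show that planting changes the value of any polynomial of the given degree by a factor $1+o(1)$ with high probability.
\end{abstract}

\tableofcontents

\section{Introduction}

The planted dense subhypergraph problem is a basic example of a testing task that can be statistically possible and yet appear computationally hard. One observes an $r$-uniform hypergraph on $n$ vertices and must decide which of two distributions produced it:
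\begin{itemize}
\item under the \emph{null distribution} $\cQ$, edges appear independently with probability $q=n^{-\beta}$;
\item under the \emph{planted distribution} $\cP$, each vertex joins a hidden set $Z$ independently with probability $\rho=n^{\gamma-1}$, and the edge probability inside $Z$ is raised to $p=n^{-\alpha}$.
\end{itemize}
Here $r\ge2$, $0<\alpha<\beta<r-1$ and $0<\gamma<1$ are fixed. Dhawan, Mao, and Wein \cite{DMW} proved that if
\begin{equation}\label{eq:hard}
\alpha>\max\{\beta\gamma,\ \beta/2+r(\gamma-1/2)\},
\end{equation}
then no polynomial of degree $n^{o(1)}$ \emph{weakly separates} $\cP$ and $\cQ$. That is, none has a difference of means at least of the order of its standard deviations. Under the reverse strict inequality, they gave a successful test of constant degree.

Their theorem leaves two questions. First, separation is only one way to justify a test. The variance of a polynomial may be dominated by rare events while its sign distinguishes $\cP$ from $\cQ$, and a lower bound against separation does not exclude this. Second, the theorem does not say how large the degree must be under \eqref{eq:hard}.

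We answer the first question throughout \eqref{eq:hard}: no threshold on any polynomial of degree $n^\delta$ does noticeably better than guessing, for an explicit $\delta>0$. We answer the second for threshold tests on a family of parameters that accumulates at every point of the boundary $\alpha=\beta\gamma$ with $\gamma<1/2$. There the optimal degree is $n^{\delta^*+o(1)}$, and it is attained by searching for a small dense subhypergraph.

The proof expands a polynomial of degree $D$ around a null sample. A random restriction argument bounds the coefficient of each edge set $T$, at a loss of about $D^8$ per edge. This gives some positive exponent, but not the right one. To reach $\delta^*$, we pay the loss only on a small \emph{seed} inside $T$, chosen so that it determines $T$ up to few possibilities. The sets $T$ that matter most turn out to have the smallest seeds.

\subsection{Relation to prior work}

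\paragraph{Planted dense subhypergraphs.}
The log-density threshold $\alpha=\beta\gamma$ comes from \cite{BCCFV}. For $r=2$ and $\gamma<1/2$, sum-of-squares lower bounds of degree $n^{\Omega(1)}$ beyond this threshold were proved in \cite{JPRX}; they concern refutation. Fu and Sohn \cite{FS} showed that the same threshold governs low-degree estimation when $\gamma\le1/2$, with a mean squared error lower bound at degree $n^\delta$ for some $\delta>0$. For statistical limits, see \cite{AV,YS}. We follow \cite{DMW} in discarding the event that the planted part contains an unusually dense small subhypergraph.

\paragraph{Threshold tests.}
Ruling out polynomial threshold functions (PTFs) is posed as an open problem in \cite{Wein}. Diakonikolas, Kane, Liu, and Pittas \cite{DKLP} proved such lower bounds for non-Gaussian component analysis, at a small polynomial degree. They also showed that thresholding can be strictly stronger than separation. Yu \cite{Yu} studies PTFs for detecting noisy random lifts. The papers \cite{HKK,CL} derive total variation bounds from low-degree bounds for other classes of models. We know of no earlier PTF lower bound for the present model, and of no earlier determination of the exponent of the PTF degree in a planted graph problem.

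\paragraph{Derivatives of polynomials.}
At a Gaussian point, the derivatives of a low-degree polynomial are rarely much larger than its value \cite{Kane,KM,OSTK}, and \cite{DKLP} builds on this. Lemma~\ref{lem:deriv} is a Bernoulli counterpart. We derive it from the recent proof of the asymptotic Gotsman--Linial conjecture \cite{OpenAI}.

\paragraph{Rigid extensions.}
Our seeds use rigid extensions and closures, which come from the zero-one laws of Shelah and Spencer \cite{SS}, and a dimension function of the kind introduced by Hrushovski \cite{Hru}. The change of measure in Section~\ref{sec:compare} is in the spirit of Razborov's encoding proof of the switching lemma; see \cite{Beame}.

\subsection*{Notation}
We identify a hypergraph on $[n]$ with its edge set and with its indicator vector. For an edge set $T$, let $V(T)$ be the set of vertices it covers, and let $e_T(X)$ be the number of its edges inside a vertex set $X$. A \emph{rate-$w$ subset} contains each element independently with probability $w$. Polynomials are multilinear. We write $\partial_ef(Y)=f(Y\cup\{e\})-f(Y\setminus\{e\})$ and $\partial_A=\prod_{e\in A}\partial_e$. The constant $C$ may change from line to line and never depends on $n$, the polynomial, or its degree.

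\section{Main results}

We couple the two distributions as follows. Let $G\sim\cQ$. Independently, draw $Z$ and let $H$ be a rate-$\frac{p-q}{1-q}$ subset of the edges inside $Z$. Then $G\cup H\sim\cP$, and
\begin{equation}\label{eq:H}
\P(T\subseteq H)\le\rho^{|V(T)|}p^{|T|}\qquad\text{for every edge set }T.
\end{equation}

\begin{definition}
The \emph{advantage} of a polynomial $f$ is $\Adv(f)=\sup_t|\cP(f>t)-\cQ(f>t)|$. The \emph{threshold exponent} $\dP$ is the supremum of all $\delta$ for which $\sup_{\deg f\le n^\delta}\Adv(f)\to0$.
\end{definition}

Vanishing advantage rules out weak separation. Indeed, suppose the means differ by $1$ and the variances are bounded. The difference of means is $\int(\cP(f>t)-\cQ(f>t))\,dt$, and Chebyshev's inequality controls the tails of this integral, so $\Adv(f)=\Omega(1)$.

Define
\[
\lambda=\frac{1-\gamma}{\beta-\alpha},\qquad \zeta=(r-1)\lambda-1,\qquad
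\delta^*=\frac{\alpha-\beta\gamma}{(r-1)(1-\gamma)+\alpha-\beta}.
\]
Under \eqref{eq:hard} we have $\lambda\beta>1$, so $\zeta>0$ and $\delta^*>0$. For every real $\delta$,
\begin{equation}\label{eq:id}
\lambda\big(\alpha-(r-1)\delta\big)-(\gamma-\delta)=\lambda\big(\beta-(r-1)\delta\big)-(1-\delta)=\zeta(\delta^*-\delta).
\end{equation}
Taking $\delta=\gamma$ and then $\delta=\delta^*$ shows that $\alpha\le(r-1)\gamma$ implies $\delta^*\le\gamma$ and $(r-1)\delta^*\le\alpha$. Both are strict if $\alpha<(r-1)\gamma$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hard} and fix $\delta>0$.
\begin{itemize}
\item (Lower bound) Suppose that $\alpha\le(r-1)\gamma$ and that one of the following holds.
\begin{enumerate}
\item[(1)] $\displaystyle\delta<\frac{\alpha-\beta\gamma}{(r-1)(1-\gamma)+\alpha-\beta+8\gamma}$ \ and \ $8\delta<2\alpha-\beta-r(2\gamma-1)$.
\item[(2)] There are positive integers $a,b$ with
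\[
0\le8(a-b\lambda)\delta<\zeta(\delta^*-\delta)\qquad\text{and}\qquad 8a\delta<1-2\gamma-\zeta\delta^*.
\]
\end{enumerate}
Then there is $c>0$ such that, for all large $n$, every polynomial $f$ of degree at most $n^\delta$ satisfies
\begin{equation}\label{eq:ratio}
\P\big(|f(G\cup H)-f(G)|>n^{-c}|f(G)|\big)\le n^{-c}\qquad\text{and}\qquad\Adv(f)\le n^{-c}.
\end{equation}
If instead $\alpha>(r-1)\gamma$, the total variation distance between $\cP$ and $\cQ$ is at most $n^{-\Omega(1)}$.
\item (Upper bound) If $\alpha<(r-1)\gamma$ and $\delta>\delta^*$, there is a polynomial $f$ of degree at most $n^\delta$ with $\cQ(f>0)=o(1)$ and $\cP(f>0)=1-o(1)$.
\end{itemize}
\end{theorem}

Condition (1) holds for all small $\delta$. The theorem therefore strengthens the lower bound of \cite{DMW} on its whole range, both in the degree and in the class of tests. Condition (2) yields sharp results.

\begin{corollary}\label{cor:sharp}
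Assume \eqref{eq:hard} and $\alpha<(r-1)\gamma$. Then $0<\dP\le\delta^*$. Moreover:
\begin{enumerate}
\item[(a)] If $\lambda=a/b$ for positive integers $a,b$ with $(\zeta+8a)\delta^*\le1-2\gamma$, then $\dP=\delta^*$.
\item[(b)] For fixed $\gamma<1/2$ and fixed irrational $\beta$, we have $\dP/\delta^*\to1$ as $\alpha\downarrow\beta\gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), condition (2) holds for every $\delta<\delta^*$. In (b), we have $\lambda\to1/\beta$, $\delta^*\to0$ and $\zeta\to\zeta_0=(r-1)/\beta-1>0$. Given $\epsilon\in(0,1)$, irrationality provides positive integers $a,b$ with $0<a-b/\beta<\epsilon\zeta_0/8$. Then (2) holds with $\delta=(1-\epsilon)\delta^*$ once $\alpha$ is close to $\beta\gamma$.
\end{proof}

Part (a) applies to every $r\ge2$, every rational $\lambda>1/(r-1)$, every $\gamma<1/2$ and every sufficiently small $\delta^*$, by taking $\alpha=(\gamma+\zeta\delta^*)/\lambda$ and $\beta=(1+\zeta\delta^*)/\lambda$. For example, $r=2$, $\gamma=1/4$, $\alpha=0.135$ and $\beta=0.51$ give $\dP=1/50$.

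Since \eqref{eq:ratio} needs no tail assumption, it also applies to spectral statistics.

\begin{corollary}
Suppose $\alpha\le(r-1)\gamma$ and $\delta$ satisfies (1) or (2). Let $A(Y)$ be a real matrix with $N$ rows whose entries are polynomials of degree at most $D_0$, where $D_0\ge1$ and $D_0\log(2N)\le n^\delta$. Then $\|A(G\cup H)\|_{\rm op}=(1+o(1))\|A(G)\|_{\rm op}$ with probability $1-o(1)$.
\end{corollary}

\begin{proof}
Choose $\epsilon>0$ so that $\delta+2\epsilon$ still satisfies the condition, and let $j=\lceil n^\epsilon\log(2N)\rceil$. The polynomial $f=\operatorname{tr}(AA^\top)^j$ has degree at most $n^{\delta+2\epsilon}$, and $\|A\|_{\rm op}\le f^{1/2j}\le N^{1/2j}\|A\|_{\rm op}$. Apply \eqref{eq:ratio} to $f$.
\end{proof}

We conjecture that $\dP=\delta^*$ whenever \eqref{eq:hard} holds and $\alpha<(r-1)\gamma$. We have not proved this outside Corollary~\ref{cor:sharp}(a). Our argument needs each seed edge to raise an integer-valued dimension by enough to pay for a factor $D^8$, and this is why the numerator $a$ appears.

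\section{Detection lower bound}

Let $G'$ be a copy of $G$, independent of $G$ and $H$. We first state the comparison inequality from which both conditions are derived.

\begin{definition}\label{def:seed}
A \emph{seed system} of degree $D$ consists of a family $\cT$ of edge sets with $1\le|T|\le D$, a nonempty seed $\sigma(T)\subseteq T$ for each $T\in\cT$, a family $\cD$ of hypergraphs closed under taking subsets, and a number $K\ge0$. Writing $T^\circ=T\setminus\sigma(T)$, we require that for every $Y\in\cD$ and every edge set $A$,
\begin{equation}\label{eq:closure}
\Big|\bigcup\{T^\circ:\ T\in\cT,\ \sigma(T)=A,\ T^\circ\subseteq Y\}\Big|\le K|A|.
\end{equation}
Its \emph{good event} $\cE$ is that $G\cup G'\cup H\in\cD$ and that every $T\subseteq H$ with $1\le|T|\le D$ lies in $\cT$.
\end{definition}

\begin{proposition}\label{prop:compare}
Let $0<w\le q\le1/2$ and $0<\varepsilon<1$. Given a seed system of degree $D$, put
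\[
\Sigma=\sum_{T\in\cT}\P(T\subseteq H)^2\Big(\frac2q\Big)^{|T|}\Big(\frac{5\cdot3^KDq}{w}\Big)^{|\sigma(T)|}.
\]
Then every polynomial $f$ of degree at most $D$ satisfies
\[
\P\big(|f(G\cup H)-f(G)|>\varepsilon|f(G)|\big)\le\P(\cE^c)+CD^{7/2}\log(2D)\sqrt{w/q}+3\sqrt\Sigma/\varepsilon.
\]
\end{proposition}

From now on, in the application to Theorem~\ref{thm:main}, $D=\lfloor n^\delta\rfloor$. Call a sequence of seed systems \emph{admissible} if $K=O(1)$, $\P(\cE^c)\le n^{-\Omega(1)}$, and for some fixed $\theta>8\delta$,
\begin{equation}\label{eq:adm}
\sum_{T\in\cT}\P(T\subseteq H)^2(2/q)^{|T|}n^{\theta|\sigma(T)|}\le n^{-\Omega(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
Propositions~\ref{prop:general} and~\ref{prop:sharp} construct admissible systems under (1) and (2), respectively. Take $w=qn^{-7\delta-(\theta-8\delta)/2}$. Then $D^{7/2}\log(2D)\sqrt{w/q}\le n^{-\Omega(1)}$. Also $5\cdot3^KDq/w\le n^\theta$ for large $n$, so $\Sigma\le n^{-\Omega(1)}$. Proposition~\ref{prop:compare} with $\varepsilon=n^{-c}$ and small $c$ gives the first part of \eqref{eq:ratio}. Applied to $f-t$, this shows that $f(G\cup H)-t$ and $f(G)-t$ have the same sign with probability at least $1-n^{-c}$, which gives the second part. The case $\alpha>(r-1)\gamma$ is Proposition~\ref{prop:tv}.
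\end{proof}

\subsection{Derivatives at a typical point}

\begin{lemma}\label{lem:deriv}
Let $0<w\le q\le1/2$, and let $W$ be a rate-$w$ set of edges independent of $G$. If $f$ has degree at most $D$, where $D\ge1$, then
\[
\P\Big(\sum_{\varnothing\ne A\subseteq W}(\partial_Af(G))^2>f(G)^2\Big)\le CD^{7/2}\log(2D)\sqrt{w/q}.
\]
\end{lemma}

We use the following theorem. Appendix~\ref{app} contains a proof.

\begin{theorem}[\cite{OpenAI}]\label{thm:GL}
Let $F=\one\{g>0\}$, where $g:\{\pm1\}^k\to\mathbb R$ has degree at most $D$. For uniform $x$, the expected number of coordinates whose flip changes $F(x)$ is at most $8D\sqrt k$.
\end{theorem}

By a standard reduction \cite{DRST,HKM}, if $x'$ is obtained from $x$ by resampling a rate-$\tau$ set of coordinates, then
\begin{equation}\label{eq:NS}
\P(F(x)\ne F(x'))\le8D\sqrt\tau.
\end{equation}
To see this, assign the coordinates independently at random to $k'=\lfloor2/\tau\rfloor\ge1/\tau$ blocks. Apply Theorem~\ref{thm:GL} to the $k'$ variables that flip whole blocks of $x$. This bounds the noise sensitivity at flip probability $1/k'$ by $8D/\sqrt{k'}$. Finally, noise sensitivity is increasing on $[0,1/2]$, and $\tau/2\le1/k'\le1/2$.

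For a nonzero function $g$ on a cube, let $\cI(g)=\sum_U|U|\hat g(U)^2/\sum_U\hat g(U)^2$ be its mean Fourier degree. Let $g_{I,x}$ be the restriction of $g$ in which the coordinates outside $I$ are fixed according to $x$.

\begin{lemma}\label{lem:restrict}
Let $g:\{\pm1\}^k\to\mathbb R\setminus\{0\}$ have degree at most $D$. If $x$ is uniform and $I$ is an independent rate-$\eta$ subset of $[k]$, then
\[
\Phi(\eta):=\E\,\cI(g_{I,x})\le CD^3\log(2D)\sqrt\eta.
\]
\end{lemma}

\begin{proof}
Let $s=1/(12D^2)$ and $\eta\le1/2$. Let $J$ be a rate-$s$ subset of $I$, so that $I'=I\setminus J$ has rate $(1-s)\eta$. We compare $\Phi((1-s)\eta)$ with $\Phi(\eta)$.

Fix $I$, $J$ and the coordinates of $x$ outside $I$. Let $h=g_{I,x}/\|g_{I,x}\|_2$. For $y\in\{\pm1\}^J$, view $v(y)=h(y,\cdot)$ as a vector in $L^2(\{\pm1\}^{I'})$. Put $R(y)=\cI(v(y))\in[0,D]$ and $\bar R=\E_yR$. We have $\E_y\|v\|^2=1$ and $\E_y[\|v\|^2R]=\sum_U|U\setminus J|\hat h(U)^2$. Hence
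\begin{equation}\label{eq:step}
\bar R\le\sum_U|U\setminus J|\,\hat h(U)^2+\E_y\big[\|v\|^2|R-\bar R|\big].
\end{equation}

Write $v=v_0+v_1+v_2$ for the parts of degree $0$, $1$ and at least $2$ in $y$, and put $\tau_i=\E_y\|v_i\|^2\le1$. The Khintchine and Minkowski inequalities give $\E_y\|v_1\|^{2j}\le(2j)^j\tau_1$ for integers $j\ge1$. Choose $j=O(\log(2D))$ with $96jD\le2^j$. Since
\[
\|v\|^2\le3+3\|v_1\|^2+3\|v_2\|^2\le3+12j+\frac{3\|v_1\|^{2j}}{(4j)^{j-1}}+3\|v_2\|^2
\]
and $|R-\bar R|\le D$, the last term of \eqref{eq:step} is at most
\[
15j\,\E_y|R-\bar R|+\tau_1/8+3D\tau_2.
\]
Now average over $J$. The sum in \eqref{eq:step} has mean $(1-s)\cI(h)$. Also $\E_J\tau_1\le s\,\cI(h)$ and $\E_J\tau_2\le s^2D\,\cI(h)/2$. Therefore
\[
\Phi((1-s)\eta)\le(1-3s/4)\Phi(\eta)+15j\,\E|R-\bar R|.
\]

To bound the last term, condition on $I'$. Then $J$ is a subset of $[k]\setminus I'$ of rate at most $2s\eta$. If $x'$ resamples $x$ on $J$, Jensen's inequality gives $\E|R-\bar R|\le\E|\cI(g_{I',x})-\cI(g_{I',x'})|$. For each $t$, the event $\cI(g_{I',x})>t$ says that
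\[
\sum_{U\subseteq I'}(|U|-t)\,\widehat{g_{I',x}}(U)^2>0,
\]
and the left side is a polynomial of degree at most $2D$ in $x$. Integrating \eqref{eq:NS} over $t\in[0,D]$ gives $\E|R-\bar R|\le16D^2\sqrt{2s\eta}$. Thus, for some $\Lambda=CD^3\log(2D)\ge D$,
\[
\Phi((1-s)\eta)\le(1-3s/4)\Phi(\eta)+s\Lambda\sqrt\eta.
\]
The bound $\Phi(\eta)\le8\Lambda\sqrt\eta$ is trivial for $\eta\ge1/4$. It passes from $\eta\le1/2$ to $(1-s)\eta$ because $1-5s/8\le\sqrt{1-s}$. So it holds for all $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deriv}]
The event is defined by a strict inequality. Adding small constants to $f$ and passing to the limit, we may assume that $f$ is nowhere zero. We may also assume that $\eta:=4Dw/q\le1$.

Generate $G$ as a uniformly random subset of a rate-$2q$ set $\widehat G$. Given $\widehat G$, the polynomial $f$ is a function $g$ on the cube $\{\pm1\}^{\widehat G}$, and $G$ is a uniform point $x$ of this cube. Let $I$ be a rate-$\eta$ subset of $\widehat G$, and let $W'$ be a rate-$\frac1{4D}$ subset of $I$. Given $G$, edges lie in $W'$ independently, each with probability at least $q\eta/(4D)=w$. So we can couple $W$ to be a subset of $W'$.

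Condition on $\widehat G$, $I$ and $x$ outside $I$, and let $h=g_{I,x}$. For $A\subseteq I$ we have $\E_x(\partial_Af(G))^2=4^{|A|}\sum_{U\supseteq A}\hat h(U)^2$. Hence
\[
\E\sum_{\varnothing\ne A\subseteq W'}(\partial_Af(G))^2=\sum_U\big((1+1/D)^{|U|}-1\big)\hat h(U)^2\le2\,\cI(h)\|h\|_2^2.
\]
By Markov's inequality, this sum exceeds $\|h\|_2^2/4$ with probability at most $8\,\cI(h)$. Next, $\operatorname{Var}h\le\cI(h)\|h\|_2^2$. If $\cI(h)\le1/8$, then $|\E h|\ge0.9\|h\|_2$, so Chebyshev's inequality gives $\P(|f(G)|<\|h\|_2/2)\le8\,\cI(h)$. This bound is trivial if $\cI(h)>1/8$. The probability in the lemma is therefore at most $16\,\E\,\cI(h)$, and Lemma~\ref{lem:restrict} finishes the proof.
\end{proof}

\subsection{The comparison inequality}\label{sec:compare}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
For edge sets $Y$, $W$ and $A$, define
\[
N(Y,W)=\sum_{A'\subseteq W}(\partial_{A'}f(Y))^2,\qquad
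\mu_A(Y,W)=\frac1{N(Y,W)}\sum_{A\subseteq A'\subseteq W}(\partial_{A'}f(Y))^2,
\]
with $\mu_A=0$ if $N=0$. Only sets with $|A'|\le D$ contribute, so
\begin{equation}\label{eq:mu}
\sum_{|A|=j}\mu_A(Y,W)\le D^j.
\end{equation}
Let $W$ be a rate-$w$ set independent of $G$, $G'$ and $H$. Put
\[
\bu(Y)=(\partial_Af(Y))_{A\subseteq W},\qquad M=\max_{H'\subseteq H}\|\bu(G\cup H')\|.
\]
We will bound the change in $\bu$ by a small multiple of $M$. This in turn bounds $M$.

\emph{Step 1: a pointwise bound.} Suppose $\cE$ holds. For $H'\subseteq H$, Taylor's formula reads $\bu(G\cup H')=\sum_{T\subseteq H'\setminus G}\partial_T\bu(G)$, and the terms with $|T|>D$ vanish. Fix $T\subseteq H\setminus G$ with $1\le|T|\le D$, and write $\sigma=\sigma(T)$. Then
\[
\partial_T\bu(G)=\sum_{B\subseteq T^\circ}(-1)^{|T^\circ\setminus B|}\,\partial_\sigma\bu(G\cup B).
\]
By the definitions,
\[
\|\partial_\sigma\bu(G\cup B)\|^2=\mu_\sigma(G\cup B,W\cup\sigma)\,N(G\cup B,W\cup\sigma).
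\]
For $F\subseteq\sigma$, the vector $\partial_F\bu(G\cup B)$ is a signed sum of $2^{|F|}$ vectors $\bu(G\cup H'')$ with $H''\subseteq H$. Hence
\[
N(G\cup B,W\cup\sigma)=\sum_{F\subseteq\sigma\setminus W}\|\partial_F\bu(G\cup B)\|^2\le5^{|\sigma|}M^2.
\]
For $T\in\cT$ and $B\subseteq T^\circ$, set
\[
\xi(T,B)=\one\{G\cup G'\cup T^\circ\in\cD\}\,\mu_{\sigma(T)}(G\cup B,W\cup\sigma(T)),
\]
and let
\[
\Xi=\sum_{T\in\cT,\ T\subseteq H}\ \sum_{B\subseteq T^\circ}\big(5^{|\sigma(T)|}\xi(T,B)\big)^{1/2}.
\]
On $\cE$ the indicator equals $1$ for every $T\subseteq H$ in $\cT$, because $\cD$ is closed under subsets. We have shown that, on $\cE$,
\begin{equation}\label{eq:self}
\|\bu(G\cup H')-\bu(G)\|\le\Xi M\qquad\text{for all }H'\subseteq H.
\end{equation}

\emph{Step 2: a change of measure.} The event $\{B\subseteq G,\ T^\circ\setminus B\subseteq G',\ \sigma(T)\subseteq W\}$ has probability $q^{|T^\circ|}w^{|\sigma(T)|}$. Conditioning on it amounts to adding these edges to $G$, $G'$ and $W$. Therefore
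\[
q^{|T^\circ|}w^{|\sigma(T)|}\,\E\,\xi(T,B)\le\E\big[\one\{T^\circ\subseteq G\cup G',\ G\cup G'\in\cD\}\,\mu_{\sigma(T)}(G,W)\big].
\]
Given $\sigma(T)=A$ and $G\cup G'$, condition \eqref{eq:closure} leaves at most $3^{K|A|}$ pairs $B\subseteq T^\circ$ for which the indicator is $1$. Put $\nu(T)=q^{|T^\circ|}(w/(2\cdot3^KD))^{|\sigma(T)|}$. By \eqref{eq:mu},
\[
\sum_{T,B}\nu(T)\,\E\,\xi(T,B)\le\sum_{j\ge1}(2D)^{-j}\,\E\sum_{|A|=j}\mu_A(G,W)\le1.
\]
The variables $\xi(T,B)$ are independent of $H$. The Jensen and Cauchy--Schwarz inequalities now give
\[
(\E\,\Xi)^2\le\sum_{T\in\cT}\frac{2^{|T^\circ|}\,5^{|\sigma(T)|}\,\P(T\subseteq H)^2}{\nu(T)}=\Sigma.
\]

\emph{Step 3: conclusion.} By Markov's inequality and Lemma~\ref{lem:deriv}, outside an event of the stated probability, $\cE$ holds, $\Xi\le\varepsilon/3$, and $\|\bu(G)\|\le\sqrt2\,|f(G)|$. Then \eqref{eq:self} gives $M\le\|\bu(G)\|+M/3$, so $M\le3|f(G)|$. The coordinate of $\bu$ indexed by $\varnothing$ is $f$. A second use of \eqref{eq:self} gives $|f(G\cup H)-f(G)|\le\varepsilon|f(G)|$.
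\end{proof}

\subsection{Lower bound for general parameters}

\begin{proposition}\label{prop:general}
If $\alpha\le(r-1)\gamma$ and condition (1) holds, there is an admissible sequence of seed systems.
\end{proposition}

Call $Y$ \emph{$(d,L)$-sparse} if $|T|\le d|V(T)|$ for all $T\subseteq Y$ with $|V(T)|\le L$. An edge set with $\ell$ vertices and $m$ edges has $m\ge\ell/r$, so the number of such sets is at most
\begin{equation}\label{eq:count}
\binom n\ell\binom{\ell^r}m\le(n/\ell)^\ell(C\ell^{r-1})^m.
\end{equation}

\begin{lemma}\label{lem:first}
Fix $\gamma_0,\alpha_0$, $\delta>0$ and $d\ge1/(r-1)$ with $(r-1)\delta<\alpha_0$ and $\gamma_0-\delta<d(\alpha_0-(r-1)\delta)$. If $L=O(n^\delta)$, then
\[
\sum_{T:\ |V(T)|\le L,\ |T|>d|V(T)|}n^{(\gamma_0-1)|V(T)|}(3n^{-\alpha_0})^{|T|}\le n^{-\Omega(1)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:count}, the sets with $\ell$ vertices and $m$ edges contribute at most $(n^{\gamma_0}/\ell)^\ell(C\ell^{r-1}n^{-\alpha_0})^m$. For large $n$ the second base is at most $1/2$. So the sum over $m>d\ell$ is at most $2(Cn^{\gamma_0-d\alpha_0}\ell^{(r-1)d-1})^\ell$. Since $(r-1)d\ge1$ and $\ell\le L$, this base is $O(n^{\gamma_0-\delta-d(\alpha_0-(r-1)\delta)})=n^{-\Omega(1)}$.
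\end{proof}

\begin{lemma}\label{lem:second}
Fix $\beta'$, $\delta>0$ and $d\ge1/(r-1)$ with
\[
\gamma-\delta<d(\alpha-(r-1)\delta),\qquad d(\beta'-(r-1)\delta)<1-\delta,\qquad\beta'<2\alpha-r(2\gamma-1).
\]
If $L=O(n^\delta)$, then
\[
\sum_{T\ne\varnothing:\ |V(T)|\le L,\ |T|\le d|V(T)|}\P(T\subseteq H)^2(2n^{\beta'})^{|T|}\le n^{-\Omega(1)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:H} and \eqref{eq:count}, the sets with $\ell$ vertices and $m$ edges contribute at most
\[
(n^{2\gamma-1}/\ell)^\ell\,(C\ell^{r-1}n^{\beta'-2\alpha})^m.
\]
This is monotone in $m\in[\ell/r,d\ell]$. At $m=\ell/r$, its $\ell$th root is at most $Cn^{2\gamma-1+(\beta'-2\alpha)/r}=n^{-\Omega(1)}$. At $m=d\ell$, its $\ell$th root is at most $C$ times $n$ to the power
\[
2\big[\gamma-\delta-d(\alpha-(r-1)\delta)\big]+\big[d(\beta'-(r-1)\delta)-(1-\delta)\big]<0.
\]
The whole sum is thus at most $\sum_{\ell\ge r}d\ell\,n^{-\Omega(\ell)}$.
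\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Condition (1) implies $\delta<\delta^*$, so $(r-1)\delta<\alpha$. Let
\[
d_0=\frac{\gamma-\delta}{\alpha-(r-1)\delta}\ge\frac1{r-1}.
\]
The inequality $d_0(\beta+8\delta-(r-1)\delta)<1-\delta$ rearranges to
\[
\delta\big[(r-1)(1-\gamma)+\alpha-\beta+8(\gamma-\delta)\big]<\alpha-\beta\gamma,
\]
which follows from (1). We can therefore choose $d>d_0$ and $\theta>8\delta$ so that Lemma~\ref{lem:second} applies with $\beta'=\beta+\theta$ and $L=rD$.

Let $\cT$ consist of all $T$ with $1\le|T|\le\min\{D,d|V(T)|\}$. Take $\sigma(T)=T$ and $K=0$, and let $\cD$ contain all hypergraphs. Then \eqref{eq:H} and Lemma~\ref{lem:first} with $(\gamma_0,\alpha_0)=(\gamma,\alpha)$ bound $\P(\cE^c)$, and Lemma~\ref{lem:second} gives \eqref{eq:adm}.
\end{proof}

The same two lemmas cover the remaining part of the regime \eqref{eq:hard}.

\begin{proposition}\label{prop:tv}
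If \eqref{eq:hard} holds and $\alpha>(r-1)\gamma$, then $\cP$ and $\cQ$ are at total variation distance at most $n^{-\Omega(1)}$.
\end{proposition}

\begin{proof}
Both lemmas apply with $\delta=\gamma$, $L=2n^\gamma$, $d=1/(r-1)$, $(\gamma_0,\alpha_0)=(\gamma,\alpha)$ and $\beta'=\beta$. By Lemma~\ref{lem:first} and a Chernoff bound, the event $\mathcal F$ that $|Z|\le L$ and $H$ is $(d,L)$-sparse has probability $1-n^{-\Omega(1)}$. Let $\cP'$ be the law of $G\cup H$ given $\mathcal F$. The functions $\phi_T=\prod_{e\in T}(Y_e-q)/\sqrt{q(1-q)}$ form an orthonormal basis under $\cQ$, and
\[
\E_{\cP'}\phi_T=\P(T\subseteq H\mid\mathcal F)\,((1-q)/q)^{|T|/2}.
\]
So $\chi^2(\cP'\|\cQ)=\sum_{T\ne\varnothing}(\E_{\cP'}\phi_T)^2\le n^{-\Omega(1)}$ by Lemma~\ref{lem:second}.
\end{proof}

\subsection{Lower bound up to the optimal degree}

\begin{proposition}\label{prop:sharp}
If $\alpha\le(r-1)\gamma$ and condition (2) holds, there is an admissible sequence of seed systems.
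\end{proposition}

Condition (2) implies $\delta<\delta^*$. Fix $\delta'\in(\delta,\delta^*)$ and put $L=n^{\delta'}$. By \eqref{eq:id}, we can fix $d$ with $1/(r-1)\le d<\lambda$ so that Lemma~\ref{lem:first} applies at the exponent $\delta'$, both for $(\gamma_0,\alpha_0)=(\gamma,\alpha)$ and for $(\gamma_0,\alpha_0)=(1,\beta)$. Let $\cD$ be the family of $(d,L)$-sparse hypergraphs, and let $\cT=\{T\in\cD:1\le|T|\le D\}$. We take $n$ large, so that $rD\le L$.

\subsubsection{A high-probability event}

\begin{lemma}\label{lem:event}
We have $\P(\cE^c)\le n^{-\Omega(1)}$.
\end{lemma}

\begin{proof}
It suffices to show that $G\cup G'\cup H\in\cD$ with this probability of failure. By \eqref{eq:H} and Lemma~\ref{lem:first}, $\P(H\notin\cD)\le n^{-\Omega(1)}$. Since $p/q=\rho^{-1/\lambda}$, every edge set $F$ with $|F|\le\lambda|V(F)|$ satisfies $\rho^{|V(F)|}p^{|F|}\le q^{|F|}$. For $|V(T)|\le L$, summing over the possible values $F$ of $T\cap H$ gives
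\[
\P(T\subseteq G\cup G'\cup H,\ H\in\cD)\le\sum_{F\subseteq T}q^{|F|}(2q)^{|T\setminus F|}=(3q)^{|T|}.
\]
Now apply Lemma~\ref{lem:first} with $(\gamma_0,\alpha_0)=(1,\beta)$.
\end{proof}

\subsubsection{Choosing the seeds}

For a hypergraph $Y$ and a vertex set $X$, let $\varphi_Y(X)=a|X|-b\,e_Y(X)$. This function is integer-valued and submodular. Put $\kappa=a-bd$, which is positive because $a\ge b\lambda$. Then
\begin{equation}\label{eq:phi}
\varphi_Y(X)\ge\kappa|X|\qquad\text{whenever }Y\in\cD\text{ and }|X|\le L.
\end{equation}
We say that $X$ is \emph{rigid over} $U\subseteq X$ \emph{in} $Y$ if $\varphi_Y(X)\le\varphi_Y(X')$ for all $X'$ with $U\subseteq X'\subseteq X$.

\begin{lemma}\label{lem:seed}
Every $T\in\cT$ has a nonempty subset $\sigma(T)$ with $|\sigma(T)|\le a|V(T)|-b|T|$ such that $V(T)$ is rigid over $V(\sigma(T))$ in $T$.
\end{lemma}

\begin{proof}
Let $V=V(T)$. For $U\subseteq V$, let $h(U)$ be the minimum of $\varphi_T(X)$ over $U\subseteq X\subseteq V$. By \eqref{eq:phi}, $h(\varnothing)=0<\varphi_T(V)$.

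Suppose $h(U)<\varphi_T(V)$. By submodularity, the union of all minimizers is a minimizer, so it is not $V$. Adding to $U$ a vertex outside this union increases $h(U)$ by at least $1$. Starting from $\varnothing$, we thus reach a nonempty set $U$ with $h(U)=\varphi_T(V)$ and $|U|\le\varphi_T(V)=a|V|-b|T|$. Form $\sigma(T)$ by choosing one edge of $T$ through each vertex of $U$. The set $V$ is rigid over $U$, and hence over the larger set $V(\sigma(T))$.
\end{proof}

\begin{lemma}\label{lem:closure}
These seeds satisfy \eqref{eq:closure} with $K=adr/\kappa$.
\end{lemma}

\begin{proof}
Fix $Y\in\cD$ and $A$. We may assume $1\le|A|\le D$. Let $U=V(A)$, and consider any $T\in\cT$ with $\sigma(T)=A$ and $T^\circ\subseteq Y$. If $U\subseteq X'\subseteq V(T)$, every edge of $T$ not inside $X'$ belongs to $Y$. Therefore
\[
\varphi_Y(V(T))-\varphi_Y(X')\le\varphi_T(V(T))-\varphi_T(X')\le0,
\]
and $V(T)$ is rigid over $U$ in $Y$. For any $X\supseteq U$, submodularity then gives
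\[
\varphi_Y(X\cup V(T))\le\varphi_Y(X)+\varphi_Y(V(T))-\varphi_Y(X\cap V(T))\le\varphi_Y(X).
\]

Start from $X=U$ and add all such sets $V(T)$, one at a time. Throughout, $\varphi_Y(X)\le a|U|$. We claim that also $|X|\le a|U|/\kappa$. This holds at the start. If it holds before a step, then after the step $|X|\le a|U|/\kappa+rD=O(D)\le L$, and \eqref{eq:phi} restores the claim. The final set $X$ spans at most $d|X|\le adr|A|/\kappa$ edges of $Y$, and these include all the sets $T^\circ$.
\end{proof}

\subsubsection{Bounding the weighted sum}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By Lemmas~\ref{lem:event} and~\ref{lem:closure}, only \eqref{eq:adm} remains. Using (2), choose $\theta>8\delta$ with
\begin{equation}\label{eq:theta}
\theta(a-b\lambda)<\zeta(\delta^*-\delta),\qquad a\theta<1-2\gamma-\zeta\delta^*.
\end{equation}
Consider the sets $T\in\cT$ with $\ell\le rD$ vertices and $m$ edges, and put $\Delta=\ell-m/\lambda\ge0$. Lemma~\ref{lem:seed} gives
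\[
|\sigma(T)|\le a\ell-bm\le(a-b\lambda)\ell+a\Delta.
\]
Equation \eqref{eq:id} at $\delta=0$ says that $\lambda\alpha=\gamma+\zeta\delta^*$. Hence
\[
\rho^\ell(p/q)^m=n^{(\gamma-1)\Delta},\qquad(n\rho)^\ell p^m=n^{-\zeta\delta^*\ell+(\gamma+\zeta\delta^*)\Delta},\qquad\ell^{(r-1)m-\ell}\le(rn^\delta)^{\zeta\ell}.
\]
Combining these with \eqref{eq:H} and \eqref{eq:count}, the sets under consideration contribute to \eqref{eq:adm} at most
\[
\big(Cn^{\theta(a-b\lambda)-\zeta(\delta^*-\delta)}\big)^\ell\; n^{-(1-2\gamma-\zeta\delta^*-a\theta)\Delta}.
\]
By \eqref{eq:theta}, this is $n^{-\Omega(\ell)}$. Summing over $m\le\lambda\ell$ and $\ell\ge r$ proves \eqref{eq:adm}.
\end{proof}

\section{Detection upper bound}

The test asks whether some $O(n^\delta)$ vertices span too many edges. It can be carried out in time $\exp(O(n^\delta\log n))$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
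It suffices to find a test of degree $O(n^\delta)$ for every $\delta>\delta^*$ close enough to $\delta^*$. So we may assume $\delta<\gamma$ and $(r-1)\delta<\alpha$. By \eqref{eq:id} and $\alpha<\beta$,
\[
\lambda<d_\cQ:=\frac{1-\delta}{\beta-(r-1)\delta}<d_\cP:=\frac{\gamma-\delta}{\alpha-(r-1)\delta}.
\]
Fix a rational $d\in(d_\cQ,d_\cP)$. As $d>1/(r-1)$, there is an $r$-uniform hypergraph $\tilde H$ with $\ell$ vertices and $m=d\ell$ edges that is \emph{balanced}, meaning $e_{\tilde H}(X)\le d|X|$ for all $X$ \cite{RV,MP}. Let $t=\lceil n^\delta\rceil$ and
\[
f(Y)=\sum_{T:\ |T|=mt,\ |V(T)|\le\ell t}\ \prod_{e\in T}Y_e.
\]
Lemma~\ref{lem:first}, with $(\gamma_0,\alpha_0)=(1,\beta)$ and a density between $d_\cQ$ and $d$, gives $\cQ(f>0)=o(1)$. Proposition~\ref{prop:lift} below gives $\cP(f>0)=1-o(1)$.
\end{proof}

\subsection{Lifts of a balanced hypergraph}

A \emph{$t$-lift} of $\tilde H$ replaces each vertex by a fiber of $t$ vertices, and each edge by a perfect matching of the $r$ corresponding fibers. It has $\ell t$ vertices and $mt$ edges.

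\begin{proposition}\label{prop:lift}
Under $\cP$, the observed hypergraph contains a $t$-lift of $\tilde H$ with probability $1-o(1)$.
\end{proposition}

We use the following theorem of Frankston, Kahn, Narayanan, and Park \cite{FKNP}. Suppose $T$ is drawn uniformly from a multiset of $k$-element subsets of a finite set $\Omega$, and $\P(F\subseteq T)\le\chi^{|F|}$ for all $F$. Then a uniformly random subset of $\Omega$ of size at least $C\chi|\Omega|\log k$ contains a member of the multiset, with probability tending to $1$ as $k\to\infty$. Here $C$ is absolute.

\begin{proof}
First, every subset $F$ of a lift satisfies $|F|\le d|V(F)|$. Indeed, if $V(F)$ has $x_u$ vertices in the fiber of $u$, then
\[
|F|\le\sum_{e\in\tilde H}\min_{u\in e}x_u=\sum_{j\ge1}e_{\tilde H}(\{u:x_u\ge j\})\le d\sum_ux_u.
\]

Condition on $Z$ with $|Z|\ge n^\gamma/2$, which has probability $1-o(1)$. Let $T$ be a lift whose fibers are uniformly random disjoint subsets of $Z$ and whose matchings are uniform and independent. A uniform matching contains $j$ given edges with probability at most $((t-j)!/t!)^{r-1}\le(\mathrm e/t)^{(r-1)j}$. Thus every $F$ that lies in some lift satisfies
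\[
\P(F\subseteq T)\le\Big(\frac{\ell t}{|Z|}\Big)^{|V(F)|}\Big(\frac{\mathrm e}t\Big)^{(r-1)|F|}\le\chi^{|F|},\qquad\chi=\Big(\frac{\ell t}{|Z|}\Big)^{1/d}\Big(\frac{\mathrm e}t\Big)^{r-1}.
\]
Since $d<d_\cP$, we have $\chi\le pn^{-\Omega(1)}$. Let $\Omega$ be the set of possible edges inside $Z$. With probability $1-o(1)$, at least $p|\Omega|/2$ of them are observed. Given their number, they form a uniformly random subset of $\Omega$. The quoted theorem applies with $k=mt$.
\end{proof}

\appendix

\section{Average sensitivity of threshold functions}\label{app}

For completeness we prove Theorem~\ref{thm:GL}. The result and the method are due to \cite{OpenAI}.

After subtracting a small positive constant, we may assume that $g$ is nowhere zero. Let $V_j\subseteq\mathbb R^{\{\pm1\}^k}$ consist of the functions $\sqrt{|g|}\,h$ with $\deg h\le j$, and let $V_{-1}=\{0\}$. Let $\Pi_j$ be the orthogonal projection onto $V_j\cap V_{j-1}^\perp$; it has rank $\binom kj$. Put $B=\sum_j(j-k/2)\Pi_j$. Write $\|A\|^2=2^{-k}\sum_{x,y}A_{xy}^2$, and let $b_j$ be the contribution to $\|B\|^2=k/4$ of the pairs at Hamming distance $j$.

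The operator $X_i$ of multiplication by $x_i$ is symmetric and maps $V_j$ into $V_{j+1}$. So it is block tridiagonal with respect to the $\Pi_j$. For the unitary $Q=\sum_j\mathrm i^j\Pi_j$, this gives $2\mathrm i[B,X_i]=QX_iQ^*-Q^*X_iQ$, and so $\|[B,X_i]\|_{\rm op}\le1$. The entries of $[B,X_i]$ are $B_{xy}(y_i-x_i)$. Hence $\sum_{y:y_i\ne x_i}B_{xy}^2\le1/4$ for all $x$ and $i$. In particular $B_{xy}^2\le1/4$ for $x\ne y$. Summing over $i$ and averaging over $x$ gives $\sum_jjb_j\le k/4=\sum_jb_j$. It follows that $\sum_{j\ge2}b_j\le b_0$, and therefore
\begin{equation}\label{eq:b1}
b_1\ge k/4-2b_0.
\end{equation}

Let $S$ be multiplication by $x_1\cdots x_k\operatorname{sign}g(x)$. The full parity is orthogonal to all polynomials of degree below $k$, so $\Pi_jS\Pi_{j'}=0$ when $j+j'+D<k$. Since $S$ is orthogonal, the numbers $\|\Pi_jS\Pi_{j'}\|^2$ form a probability distribution on pairs $(j,j')$ whose marginals are both $\mathrm{Bin}(k,1/2)$. Put $U=j-k/2$ and $U'=j'-k/2$. Then $U+U'\ge-D$. Treating the two signs of $U+U'$ separately shows that
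\[
(U+U')^2\le2(U|U|+U'|U'|)+3D(|U|+|U'|).
\]
By symmetry $\E\,U|U|=0$, and $\E|U|\le\sqrt k/2$. Thus $\|BS+SB\|^2=\E(U+U')^2\le3D\sqrt k$.

The entry of $BS+SB$ at $(x,y)$ is $\pm2B_{xy}$ if $x=y$, and also if $x,y$ are neighbors with $F(x)\ne F(y)$. Let $b'$ be the contribution of these neighbors to $b_1$, so that $4b_0+4b'\le3D\sqrt k$. If $\mathrm{AS}$ denotes the average sensitivity of $F$, then $b_1\le b'+(k-\mathrm{AS})/4$. Together with \eqref{eq:b1}, this gives $\mathrm{AS}\le4b'+8b_0\le6D\sqrt k$. \qed

\end{document}
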